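# THE NULL DISTRIBUTION OF THE EM-TEST FOR NORMAL MIXTURES: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

The EM-test of Chen and Li (2009) decides between one normal distribution and a mixture of two. Its null limit is $\chi_2^2$ when the component variances may differ, and a maximum of two independent chi-square type variables when they are equal. These limits are easy to state, but their derivations are long. We give one short, self-contained proof of both. A scaling argument shows that the first four cumulants of the mixture dominate all remaining terms of the likelihood. Consistency follows from an integration by parts, and the EM-iteration is controlled by a single perturbation of the mixing proportion. The means and variances are unrestricted. The proof also allows larger penalties, and shows that the iteration moves the mixing proportion by only $O_p(n^{-1/2})$.

**1. Introduction.** Let $X_1,\ldots,X_n$ be independent observations from

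$$(1.1)\qquad (1-\alpha)N(\theta_1,\sigma_1^2)+\alpha N(\theta_2,\sigma_2^2).$$

Whether one component suffices is among the oldest questions about mixtures, and classical likelihood theory does not answer it. The likelihood has poles, the information about $\alpha$ may be infinite, and a small split of the means can be hidden by a change of variance. Chen and Li (2009) resolved the problem with the EM-test of Li, Chen and Marriott (2009). Their main result is that the test statistic for (1.1) is asymptotically $\chi_2^2$ under homogeneity. They explain this limit informally through third and fourth moments. The next example shows how that explanation can be turned into a proof.

EXAMPLE 1. Take $\alpha=0.5$, means $\mp a$ and variances $1-a^2\mp b$. The mixture has mean 0 and variance 1, and its third and fourth cumulants are

$$\kappa_3=3ab,\qquad \kappa_4=3b^2-2a^4 .$$

1. *Scaling.* Replacing $(a,b)$ by $(ra,r^2b)$ multiplies the $\ell$th cumulant by $r^\ell$ for every $\ell\ge3$.

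2. *Four cumulants suffice.* Only $a=b=0$ gives $\kappa_3=\kappa_4=0$. So if $\max(|a|,|b|^{1/2})=r$ is small, then $|\kappa_3|+|\kappa_4|$ is at least a constant times $r^4$, whereas each later cumulant is $O(r^5)$.

3. *Every direction occurs.* The pair $(\kappa_3,\kappa_4)$ takes all values in the plane.

Thus the mixture behaves locally like a regular model with two extra parameters.

The proof of Chen and Li (2009) proceeds through consistency, stability of the iteration and quadratic approximation. It is outlined in their appendix and carried out in a technical report [Chen and Li (2008)]. We keep this plan. Later work has mainly extended the result. Chen, Li and Fu (2012) test higher orders. Kasahara and Shimotsu (2015, 2019) treat regression and multivariate models by a reparameterization followed by a high-order expansion, and their coordinates are essentially $\kappa_3$ and $\kappa_4$. Chen, Li and Liu (2018) treat location-scale families under conditions that exclude the normal. For unequal variances, the standard route to consistency is a separate theorem on penalized likelihood [Chen, Tan and Zhang (2008), Chen (2017)].

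Several of our ingredients are known. The second item of Example 1 is the order-four result of Ho and Nguyen (2016) on their polynomial system. Zhang and Zhang (2026) extend it to any number of components, and use the same scaling together with a location-scale Hermite expansion. For location mixtures, Hermite expansions appear in Azaïs, Gassiat and Mercadier (2009) and Wu and Yang (2020), and a weighted sum of Hermite scores controls the remainder in arXiv:2612.16309. Counting the observations under a narrow component goes back at least to Tanaka and Takemura (2006) and Chen, Tan and Zhang (2008). The cubic bound on the logarithm is the usual one in this literature [e.g., Chen and Chen (2003)].

Our contribution is to shorten each of the three steps.

1. *Consistency* is obtained from the Kolmogorov distance and the smallest gap in the sample. We need no compactification, covering argument or outside consistency theorem.

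2. *The quadratic approximation* is a power series in the single variable $r$. Cauchy's estimate bounds its whole remainder, so no mixed derivatives have to be computed or compared.

3. *Stability of the iteration* follows from the quadratic approximation, by changing $\alpha$ by an amount of order $n^{-1/2}$.

Section 2 states the result for a common variance and Section 3 the result for separate variances. The Appendix proves both in full, and uses no earlier result on mixtures.

**2. Normal mixtures with a common variance.** Write $G=(\alpha,\theta_1,\theta_2,\sigma_1,\sigma_2)$, let $f(x;\theta,\sigma)$ be the $N(\theta,\sigma^2)$ density, and let $f_G$ be the density of (1.1). In this section $\sigma_1=\sigma_2=\sigma$. The penalized log-likelihood is

$$pl_n(G)=l_n(G)+q_n(G)+p(\alpha),\qquad l_n(G)=\sum_{i=1}^n\log f_G(X_i),$$

where $q_n(G)=p_n(\sigma)$ and the penalty $p_n$ may depend on the data.

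Fix $\alpha_1,\ldots,\alpha_J\in(0,0.5]$ and an integer $K\ge1$. Let $G_j^{(1)}$ maximize $pl_n$ subject to $\alpha=\alpha_j$. Given $G=G_j^{(k)}$, put $w_i=\alpha f(X_i;\theta_2,\sigma_2)/f_G(X_i)$, and let $G_j^{(k+1)}$ maximize

$$Q(G')=\sum_{i=1}^n\Big[(1-w_i)\log\{(1-\alpha')f(X_i;\theta_1',\sigma_1')\}+w_i\log\{\alpha' f(X_i;\theta_2',\sigma_2')\}\Big]+q_n(G')+p(\alpha').$$

This is the usual EM update. (The M-step displayed by Chen and Li has $w_i$ in both terms, an evident misprint.) Let $\hat G_0$ maximize $pl_n$ subject to $\alpha=0.5$ and identical components. The test statistic is

$$EM_n^{(K)}=\max_j M_n^{(K)}(\alpha_j),\qquad M_n^{(K)}(\alpha_j)=2\{pl_n(G_j^{(K)})-pl_n(\hat G_0)\}.$$

The definition presupposes that the maximizers exist. Any measurable choice of them is allowed.

2.1. *Asymptotic properties.* Let the data come from $N(\theta_0,\sigma_0^2)$. We use the following conditions.

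P0. $p$ is continuous on $(0,1)$ and is largest at $0.5$.

P1. $\sup_{\sigma>0}\{p_n(\sigma)-p_n(\sigma_0)\}=o_p(n)$.

P2. $|p_n(\sigma)-p_n(\sigma_0)|\le\Lambda_n|\sigma-\sigma_0|$ on a fixed neighborhood of $\sigma_0$, where $\Lambda_n=o_p(n^{1/4})$.

Section 3.3 compares them with the original conditions. Let $H_\ell=(-1)^\ell\phi^{(\ell)}/\phi$ be the Hermite polynomials, where $\phi$ is the $N(0,1)$ density. The functions $e_\ell=H_\ell/\sqrt{\ell!}$ are orthonormal under $\phi$. Put

$$Z_\ell=n^{-1/2}\sum_{i=1}^n e_\ell\{(X_i-\theta_0)/\sigma_0\},\qquad \ell\ge1 .$$

Then $EZ_\ell^2=1$, and $Z=(Z_1,\ldots,Z_4)$ converges in distribution to $N(0,I_4)$. We write $x^\pm=\max(\pm x,0)$.

THEOREM 1 [Chen and Li (2009), Theorem 2]. *Assume* P0–P2 *and* $\alpha_1=0.5$. *Let* $\Delta=2\max_{\alpha_j\ne0.5}\{p(\alpha_j)-p(0.5)\}$, *with* $\max\emptyset=-\infty$. *Under* $N(\theta_0,\sigma_0^2)$, *for every fixed* $K$,

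$$EM_n^{(K)}=\max\{(Z_4^-)^2,\;Z_3^2+\Delta\}+o_p(1).$$

*In particular, with* $F$ *the* $\chi_1^2$ *distribution function,*

$$\Pr(EM_n^{(K)}\le x)\to F(x-\Delta)\{0.5+0.5F(x)\},\qquad x>0 .$$

**3. Normal mixtures with separate variances.**

3.1. *The test statistic.* Now $\sigma_1$ and $\sigma_2$ vary freely, and $q_n(G)=p_n(\sigma_1)+p_n(\sigma_2)$. The other definitions in Section 2 are unchanged.

3.2. *Asymptotic properties.* A component that collapses onto one observation gains about $\log(1/\sigma)$ in log-likelihood. It is enough for the penalty to cancel this gain.

P3. $\sup_{\sigma>0}\{p_n(\sigma)-p_n(\sigma_0)+(\log(1/\sigma))^+\}=o_p(n)$.

THEOREM 2 [Chen and Li (2009), Theorem 4]. *Assume* P0–P3. *Under* $N(\theta_0,\sigma_0^2)$, *for every fixed* $K$ *and each* $j$,

$$M_n^{(K)}(\alpha_j)=Z_3^2+Z_4^2+2\{p(\alpha_j)-p(0.5)\}+o_p(1).$$

*In particular, if* $\alpha_1=0.5$, *then* $EM_n^{(K)}\xrightarrow{d}\chi_2^2$.

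The two theorems differ only in the cumulants that the model can reach. Separate variances reach every $(\kappa_3,\kappa_4)$. With a common variance, the model reaches to first order the $\kappa_3$-axis if $\alpha_j\neq0.5$, and the negative $\kappa_4$-axis if $\alpha_j=0.5$.

3.3. *The conditions on the penalties.* Chen and Li (2009) number their conditions C0–C5. Condition P0 is part of C0, and the invariance condition C3 is not needed. Two points require care, whichever proof is used.

First, C1 is printed as $\sup_\sigma|p_n(\sigma)|=o(n)$. This contradicts C5, which requires $p_n(\sigma)\le4(\log n)^2\log\sigma$ for $\sigma\le1/n$. The consistent version, stated in Chen, Li and Liu (2018), is that $\sup_\sigma p_n(\sigma)^+=o(n)$ and $p_n(\sigma)=o(n)$ for each $\sigma$. Either version implies P1. Together with C5 it gives P3: use C5 for $\sigma\le1/n$, and $\log(1/\sigma)\le\log n$ otherwise.

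Second, C2 and C4 require $p_n'(\sigma)=o_p(n^{1/4})$ and $p_n'(\sigma)=o_p(n^{1/6})$, respectively, at each $\sigma$. These bounds must be understood locally uniformly, and then each implies P2. In particular, Theorem 2 improves the exponent $1/6$ to $1/4$. The recommended penalties $-c\{s_n^2/\sigma^2+\log(\sigma^2/s_n^2)\}$, with $c>0$ and $s_n^2$ the sample variance, satisfy P1–P3.

Under merely pointwise bounds both theorems would be false. To see this, take $(\theta_0,\sigma_0)=(0,1)$. Add to a recommended penalty a smooth bump of height $n^{1/4}$, peaked at $\sigma^2=1-n^{-1/4}$ and supported where $0.5n^{-1/4}\le1-\sigma^2\le2n^{-1/4}$. At each fixed $\sigma$ its derivative is eventually zero. The mixture of Example 1 with $a=n^{-1/8}$ and $b=0$ collects the bump at a cost of $O_p(1)$, by Lemma 3 below applied to the original penalty. A single normal would pay a cost of order $n^{1/2}$. Hence $EM_n^{(K)}\to\infty$ in probability.

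## APPENDIX: PROOFS

We treat the two models together, assuming P0–P2 in both and P3 when the variances are separate. Standardizing the data replaces $p_n(\sigma)$ by $p_n(\sigma_0\sigma)$ and preserves the statistic and the conditions. So let $\theta_0=0$ and $\sigma_0=1$. Let $G_0$ have both components equal to $N(0,1)$, and put

$$L_n(G)=2\{l_n(G)+q_n(G)-l_n(G_0)-q_n(G_0)\}.$$

A data-dependent $G$ in the model is called *balanced* if its $\alpha$ converges in probability to a constant in $(0,1)$. The letter $C$ denotes constants, and we freely discard events whose probability tends to zero.

**A.1. Four cumulants.** Put $(\pi_1,\pi_2)=(1-\alpha,\alpha)$, $v_h=\sigma_h^2-1$ and

$$r=r(G)=\max_{h=1,2}\max(|\theta_h|,|v_h|^{1/2}).$$

Define $m_\ell$ and $\kappa_\ell$ by the power series identity

$$(\mathrm A.1)\qquad \sum_{h=1}^2\pi_h\exp(\theta_ht+v_ht^2/2)=\sum_{\ell\ge0}m_\ell\frac{t^\ell}{\ell!}=\exp\Big(\sum_{\ell\ge1}\kappa_\ell\frac{t^\ell}{\ell!}\Big).$$

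Thus the $\kappa_\ell$ are the cumulants of $f_G$ minus those of $\phi$. Both $m_\ell$ and $\kappa_\ell$ are polynomials in the parameters, so they make sense for all real $v_h$. Write $\kappa=(\kappa_1,\ldots,\kappa_4)$. As $\kappa\to0$, we have $m_\ell=\kappa_\ell+O(|\kappa|^2)$ for $1\le\ell\le4$. The *dilation* $(\theta_h,v_h)\mapsto(z\theta_h,z^2v_h)$, $z>0$, multiplies $r$ by $z$, and multiplies $m_\ell$ and $\kappa_\ell$ by $z^\ell$.

Let $\xi$ take the values $\xi_1=-\{\alpha/(1-\alpha)\}^{1/2}$ and $\xi_2=\{(1-\alpha)/\alpha\}^{1/2}$ with probabilities $\pi_1$ and $\pi_2$. It has mean 0 and satisfies $\xi^2=1+\lambda\xi$, where

$$\lambda=(1-2\alpha)/\{\alpha(1-\alpha)\}^{1/2}.$$

Its first four cumulants are therefore $0,1,\lambda,\lambda^2-2$. Introduce coordinates $(\mu,\nu,a,b)$ by $\theta_h=\mu+a\xi_h$ and $v_h=\nu+b\xi_h$. A common variance means $b=0$, and identical components mean $a=b=0$. With $y=at+bt^2/2$, the logarithm of (A.1) is

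$$\mu t+\nu t^2/2+y^2/2+\lambda y^3/6+(\lambda^2-2)y^4/24+O(t^5).$$

Comparing coefficients gives

$$(\mathrm A.2)\qquad \kappa_1=\mu,\quad \kappa_2=\nu+a^2,\quad \kappa_3=3ab+\lambda a^3,\quad \kappa_4=3b^2+6\lambda a^2b+(\lambda^2-2)a^4 .$$

LEMMA 1. (a) *For each* $\alpha\in(0,1)$, *the map* $(\theta_1,\theta_2,v_1,v_2)\mapsto\kappa$ *sends* $\mathbb R^4$ *onto* $\mathbb R^4$.

(b) *For each* $\eta\in(0,0.5)$ *there is a* $\gamma>0$ *such that* $|\kappa|\ge\gamma\min(r,r^4)$ *whenever* $\alpha\in[\eta,1-\eta]$.

PROOF. If $a=0$, then $(\kappa_3,\kappa_4)=(0,3b^2)$. If $a\ne0$, then $b$ can be chosen to give any $\kappa_3$, and (A.2) yields

$$(\mathrm A.3)\qquad \kappa_4=\frac{\kappa_3^2}{3a^2}+\frac43\lambda a\kappa_3-\Big(2+\frac23\lambda^2\Big)a^4 .$$

As $a$ runs through $(0,\infty)$, the right side covers $\mathbb R$ if $\kappa_3\ne0$, and covers $(-\infty,0)$ if $\kappa_3=0$. So every $(\kappa_3,\kappa_4)$ occurs. Since $\mu$ and $\nu$ are free, (a) follows.

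By (A.3), $\kappa=0$ forces $a=0$, and then $b=\mu=\nu=0$. Hence $|\kappa|$ has a positive minimum $\gamma$ on the compact set $\{r=1,\ \eta\le\alpha\le1-\eta\}$. Dilation gives (b). $\square$

**A.2. Consistency.**

LEMMA 2. *If* $G$ *is balanced and* $L_n(G)\ge-O_p(1)$, *then* $r(G)=o_p(1)$.

PROOF. Put $\varepsilon=n^{-3}$, and obtain $G^*$ from $G$ by replacing each $\sigma_h$ with $\max(\sigma_h,\varepsilon)$. The probability that some two observations lie within $4\varepsilon$ of each other is $O(n^2\varepsilon)$. We may therefore assume that each interval $[\theta_h-2\varepsilon,\theta_h+2\varepsilon]$ contains at most one observation. For $y=\varepsilon/\sigma>1$ and $d=|x-\theta|/\varepsilon$, the inequality $y^2-1\ge2\log y$ gives

$$\frac{f(x;\theta,\sigma)}{f(x;\theta,\varepsilon)}=y\,e^{-d^2(y^2-1)/2}\le y^{1-d^2}.$$

This ratio is at most $y$ everywhere, and at most $y^{-3}$ when $d>2$. With separate variances it follows that

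$$l_n(G)\le l_n(G^*)+\sum_{h=1}^2(\log(\varepsilon/\sigma_h))^+ .$$

With a common variance $\sigma<\varepsilon$, the ratio $f_G/f_{G^*}$ is at most $y$ at two observations and at most $y^{-3}$ at all the others. So $l_n(G)\le l_n(G^*)$ for $n\ge3$. Using P3 in the first case and P1 in the second, we obtain

$$(\mathrm A.4)\qquad L_n(G)\le2\{l_n(G^*)-l_n(G_0)\}+o_p(n).$$

Let $\psi=\log(1+nf_{G^*})$. The components $f_1,f_2$ of $f_{G^*}$ are unimodal and bounded by $n^3$, so

$$\int|\psi'|\le\sum_{h=1}^2\int\frac{n\pi_h|f_h'|}{1+n\pi_hf_h}\le4\log(1+n^4).$$

Let $\Phi_n$ and $\Phi$ be the empirical and true distribution functions. Kolmogorov's theorem gives $\sup|\Phi_n-\Phi|=O_p(n^{-1/2})$. Integration by parts (Koksma's inequality) then gives

$$\Big|\int\psi\,d(\Phi_n-\Phi)\Big|\le\sup|\Phi_n-\Phi|\int|\psi'|=o_p(1).$$

Now $\log f_{G^*}\le\psi-\log n=\log(f_{G^*}+1/n)$. Applying the law of large numbers to $\log\phi$, we get

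$$\frac{l_n(G^*)-l_n(G_0)}{n}\le\int\phi\log\frac{f_{G^*}+1/n}{\phi}+o_p(1)\le-\int\big(\sqrt{f_{G^*}}-\sqrt\phi\big)^2+o_p(1).$$

The last step uses $\log x\le2(\sqrt x-1)$ and $(f_{G^*}+1/n)^{1/2}\le f_{G^*}^{1/2}+n^{-1/2}$. By (A.4) and the hypothesis, $f_{G^*}\to\phi$ in Hellinger distance, in probability.

Finally, consider any nonrandom sequence of mixtures with $\alpha\in[\eta,1-\eta]$ that converges to $\phi$ in Hellinger distance. Both components are tight because their weights are at least $\eta$. Their means and variances are therefore bounded, and so is each moment of the mixtures. Weak convergence then implies convergence of moments. Thus $\kappa\to0$, and $r\to0$ by Lemma 1(b). We conclude that $r(G^*)=o_p(1)$. In particular, $G^*=G$ with probability tending to one. $\square$

**A.3. The quadratic approximation.** Define $u=u(G)\in\mathbb R^4$ by $u_\ell=\sqrt n\,\kappa_\ell/\sqrt{\ell!}$.

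LEMMA 3. *Let* $G$ *be balanced, and suppose that* $L_n(G)\ge-O_p(1)$ *or that* $u=O_p(1)$. *Then* $r=o_p(1)$, $u=O_p(1)$ *and*

$$L_n(G)=|Z|^2-|Z-u|^2+o_p(1).$$

PROOF. Lemma 2 or Lemma 1(b) gives $r=o_p(1)$. Hence $\kappa=o_p(1)$, and Lemma 1(b) gives

$$(\mathrm A.5)\qquad \sqrt n\,r^4\le C|u| .$$

For $|\theta|,|v|\le1$, consider

$$g(z,x)=(1+z^2v)^{-1/2}\exp\Big\{\frac{z^2vx^2+2z\theta x-z^2\theta^2}{2(1+z^2v)}\Big\}.$$

It is analytic in $|z|<1$. For $|z|\le1/3$ we have $|1+z^2v|\ge8/9$, so

$$|g(z,x)|\le B(x):=2\exp\{(x^2+6|x|+1)/16\},\qquad\text{and}\qquad \int B^3\phi<\infty .$$

For real $z$, the function $\phi g$ is the $N(z\theta,1+z^2v)$ density. By Fourier inversion,

$$\phi(x)g(z,x)=\frac1{2\pi}\int e^{-itx-t^2/2}\exp\{\theta(izt)+v(izt)^2/2\}\,dt .$$

Expand the second exponential in powers of $izt$. For $|z|\le1/3$ the series is dominated by $\exp(|t|/3+t^2/18)$, so we may integrate termwise. Each factor $(it)^\ell$ produces $H_\ell(x)\phi(x)$.

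If $r>0$, then $G$ is the dilation by $z=r$ of a parameter with $r=1$. Apply the expansion to both components of that parameter, and use Cauchy's estimate on $|z|=1/3$. For $r\le1/6$, including the trivial case $r=0$, this gives

$$\frac{f_G}{\phi}-1=\sum_{\ell\ge1}c_\ell e_\ell,\qquad c_\ell=\frac{m_\ell}{\sqrt{\ell!}},\qquad |c_\ell e_\ell(x)|\le(3r)^\ell B(x).$$

Taking $L^2(\phi)$ norms shows that $|c_\ell|\le C(3r)^\ell$. The remainder $R=\sum_{\ell\ge5}c_\ell e_\ell$ therefore satisfies

$$|R|\le Cr^5B,\qquad \Big|\sum_{i=1}^nR(X_i)\Big|\le C\sqrt n\,(6r)^5\sum_{\ell\ge5}2^{-\ell}|Z_\ell|=O_p(\sqrt n\,r^5),$$

because the last series has expectation at most 1. By (A.5), $\sqrt n\,r^5=o_p(|u|)$. Also $\sqrt n\,c_\ell=u_\ell+o_p(|u|)$ for $\ell\le4$, since $m_\ell=\kappa_\ell+O(|\kappa|^2)$.

Put $\delta_i=f_G(X_i)/\phi(X_i)-1$ and $e=(e_1,\ldots,e_4)$, and note that $|e|\le CB$. The preceding bounds give

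$$\sum_i\delta_i=u\cdot Z+o_p(|u|),\qquad |\sqrt n\,\delta_i-u\cdot e(X_i)|\le o_p(|u|)B(X_i),$$

where the last $o_p$ factor does not depend on $i$. The law of large numbers, applied to $ee^{\mathsf T}$, $B^2$ and $B^3$, now yields

$$\sum_i\delta_i^2=|u|^2+o_p(|u|^2),\qquad \sum_i|\delta_i|^3=O_p(n^{-1/2}|u|^3)=o_p(|u|^2).$$

For the penalty, (A.5) gives $|\sigma_h-1|\le r^2\le Cn^{-1/4}|u|^{1/2}$. Hence $q_n(G)-q_n(G_0)=o_p(|u|^{1/2})$ by P2. Since $\log(1+\delta)\le\delta-\delta^2/2+\delta^3/3$ for $\delta>-1$,

$$(\mathrm A.6)\qquad L_n(G)\le2u\cdot Z-|u|^2+o_p(1+|u|^2).$$

Thus $L_n(G)\ge-O_p(1)$ forces $u=O_p(1)$. Once $u=O_p(1)$, we have $\sum_i|\delta_i|^3=o_p(1)$, and so $\max_i|\delta_i|=o_p(1)$. Then $\log(1+\delta_i)=\delta_i-\delta_i^2/2+O(|\delta_i|^3)$ uniformly in $i$, and (A.6) holds with equality. $\square$

**A.4. The EM-iteration.**

LEMMA 4. *For each* $j$ *and each* $k\le K$,

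$$\alpha_j^{(k)}=\alpha_j+O_p(n^{-1/2}),\qquad L_n(G_j^{(k)})\ge L_n(G_j^{(1)})-o_p(1)\ge-o_p(1).$$

PROOF. For $k=1$, compare $G_j^{(1)}$ with two $N(0,1)$ components to get $L_n(G_j^{(1)})\ge0$. Suppose that the claim holds for $G=G_j^{(k)}$, and let $\bar w=n^{-1}\sum_iw_i$.

Obtain $G'$ from $G$ by changing $\alpha$ to $\alpha+\tau\alpha(1-\alpha)$, where $\tau=\pm n^{-1/2}$ has the sign of $\bar w-\alpha$. Then

$$f_{G'}(X_i)/f_G(X_i)=1+\tau(w_i-\alpha).$$

Since $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, we have

$$L_n(G')\ge L_n(G)+2\big(\sqrt n\,|\bar w-\alpha|-1\big).$$

Lemma 3 therefore applies to the balanced parameter $G'$, and shows that $L_n(G')=O_p(1)$. Hence $\bar w-\alpha=O_p(n^{-1/2})$.

Let $G^\dagger=G_j^{(k+1)}$. Its weight $\alpha^\dagger$ maximizes $n\bar w\log\alpha'+n(1-\bar w)\log(1-\alpha')+p(\alpha')$. Comparison with $\alpha'=\bar w$ and Pinsker's inequality give

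$$2n(\alpha^\dagger-\bar w)^2\le n\bar w\log\frac{\bar w}{\alpha^\dagger}+n(1-\bar w)\log\frac{1-\bar w}{1-\alpha^\dagger}\le p(0.5)-p(\bar w)=O_p(1).$$

So $\alpha^\dagger=\alpha_j+O_p(n^{-1/2})$. Finally, Jensen's inequality gives the ascent property [Dempster, Laird and Rubin (1977)]:

$$pl_n(G^\dagger)-pl_n(G)\ge Q(G^\dagger)-Q(G)\ge0 .$$

As $p$ is continuous, $L_n(G^\dagger)\ge L_n(G)-o_p(1)$. $\square$

**A.5. Proofs of the theorems.** Below we choose comparison parameters by prescribing a value of $u$ that is $O_p(1)$. By Lemma 1(b) they have $r=o_p(1)$, so their variances are positive with probability tending to one.

For identical components, $u_3=u_4=0$ while $(u_1,u_2)$ is free. Apply Lemma 3 to $\hat G_0$, which has $L_n(\hat G_0)\ge0$, and to its competitor with $u=(Z_1,Z_2,0,0)$. This gives $L_n(\hat G_0)=Z_1^2+Z_2^2+o_p(1)$. By Lemma 4 and P0,

$$(\mathrm A.7)\qquad M_n^{(K)}(\alpha_j)=L_n(G_j^{(K)})-Z_1^2-Z_2^2+2\{p(\alpha_j)-p(0.5)\}+o_p(1).$$

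Let $\hat u=u(G_j^{(K)})$. Let $\tilde G$ be any parameter in the model with weight $\alpha_j$ and $\tilde u=u(\tilde G)=O_p(1)$. Since $L_n(G_j^{(1)})\ge L_n(\tilde G)$, Lemmas 3 and 4 give $\hat u=O_p(1)$ and

$$(\mathrm A.8)\qquad |Z|^2-|Z-\tilde u|^2-o_p(1)\le L_n(G_j^{(K)})=|Z|^2-|Z-\hat u|^2+o_p(1).$$

PROOF OF THEOREM 2. By Lemma 1(a) we may take $\tilde u=Z$. Then (A.8) gives $L_n(G_j^{(K)})=|Z|^2+o_p(1)$, and (A.7) gives the stated expansion. If $\alpha_1=0.5$, then $EM_n^{(K)}=Z_3^2+Z_4^2+o_p(1)$ by P0. $\square$

PROOF OF THEOREM 1. Here $b=0$, so $\kappa_3=\lambda a^3$ and $\kappa_4=(\lambda^2-2)a^4$.

If $\alpha_j<0.5$, then $\lambda$ stays away from zero and infinity. Thus $u_3=O_p(1)$ implies $a=O_p(n^{-1/6})$ and $u_4=o_p(1)$. In particular, $\hat u_4=o_p(1)$, and we may take $\tilde u=(Z_1,Z_2,Z_3,o_p(1))$. By (A.8),

$$L_n(G_j^{(K)})=Z_1^2+Z_2^2+Z_3^2+o_p(1).$$

If $\alpha_j=0.5$, then $G_j^{(K)}$ has $\lambda=O_p(n^{-1/2})$ by Lemma 4, and $a=o_p(1)$ by Lemma 3. Hence $\hat u_3=o_p(1)$, and $\hat u_4\le0$ with probability tending to one. At $\alpha=0.5$ we have $(\kappa_3,\kappa_4)=(0,-2a^4)$, so we may take $\tilde u=(Z_1,Z_2,0,-Z_4^-)$. By (A.8),

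$$L_n(G_j^{(K)})=Z_1^2+Z_2^2+(Z_4^-)^2+o_p(1).$$

Substitute these expansions into (A.7) and maximize over $j$. The formula for the limiting distribution follows because $Z_3$ and $Z_4$ are asymptotically independent standard normal variables. $\square$

REMARK. The proof also yields Theorems 1 and 3 of Chen and Li (2009). By (A.5), every iterate in either model has $r=O_p(n^{-1/8})$. Thus $\theta_h-\theta_0=O_p(n^{-1/8})$ and $\sigma_h-\sigma_0=O_p(n^{-1/4})$. With a common variance and $\alpha_j<0.5$, the bound $a=O_p(n^{-1/6})$ and (A.2) improve these rates to $n^{-1/6}$ and $n^{-1/3}$. Lemma 4 sharpens their bounds on $\alpha_j^{(k)}-\alpha_j$, which are $O_p(n^{-1/4})$ and $o_p(1)$, to $O_p(n^{-1/2})$.

## REFERENCES

Azaïs, J.-M., Gassiat, E. and Mercadier, C. (2009). The likelihood ratio test for general mixture models with or without structural parameter. *ESAIM Probab. Stat.* **13** 301–327.

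Chen, H. and Chen, J. (2003). Tests for homogeneity in normal mixtures in the presence of a structural parameter. *Statist. Sinica* **13** 351–365.

Chen, J. (2017). Consistency of the MLE under mixture models. *Statist. Sci.* **32** 47–63.

Chen, J. and Li, P. (2008). Hypothesis test for normal mixture models: The EM approach with technical details. Technical report, Univ. British Columbia.

Chen, J. and Li, P. (2009). Hypothesis test for normal mixture models: The EM approach. *Ann. Statist.* **37** 2523–2542.

Chen, J., Li, P. and Fu, Y. (2012). Inference on the order of a normal mixture. *J. Amer. Statist. Assoc.* **107** 1096–1105.

Chen, J., Li, P. and Liu, G. (2018). Homogeneity testing under finite location-scale mixtures. arXiv:1809.06447.

Chen, J., Tan, X. and Zhang, R. (2008). Inference for normal mixtures in mean and variance. *Statist. Sinica* **18** 443–465.

Dempster, A. P., Laird, N. M. and Rubin, D. B. (1977). Maximum likelihood from incomplete data via the EM algorithm. *J. Roy. Statist. Soc. Ser. B* **39** 1–38.

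Ho, N. and Nguyen, X. (2016). Convergence rates of parameter estimation for some weakly identifiable finite mixtures. *Ann. Statist.* **44** 2726–2755.

Kasahara, H. and Shimotsu, K. (2015). Testing the number of components in normal mixture regression models. *J. Amer. Statist. Assoc.* **110** 1632–1645.

Kasahara, H. and Shimotsu, K. (2019). Testing the order of multivariate normal mixture models. arXiv:1902.02920.

Li, P., Chen, J. and Marriott, P. (2009). Non-finite Fisher information and homogeneity: An EM approach. *Biometrika* **96** 411–426.

Tanaka, K. and Takemura, A. (2006). Strong consistency of the maximum likelihood estimator for finite mixtures of location-scale distributions when the scale parameters are exponentially small. *Bernoulli* **12** 1003–1017.

*Weak limits and phase transitions in variational inference for mixture models* (2026). arXiv:2612.16309.

Wu, Y. and Yang, P. (2020). Optimal estimation of Gaussian mixtures via denoised method of moments. *Ann. Statist.* **48** 1981–2007.

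Zhang, Y. and Zhang, Q. (2026). Solving the Ho–Nguyen conjecture for Gaussian mixtures: Applications to mixtures of experts. arXiv:2610.27265.
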